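\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\BH{\cB(\cH)}
\def\BK{\cB(\cK)}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\ffi{\varphi}
\def\rho{\varrho}
\def\hS{\widehat S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE Two quadratic identities}
\medskip
\centerline{\LARGE for quantum $f$-divergences}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hiai and Mosonyi showed that the maximal $f$-divergence of two non-commuting
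operators is strictly larger than their standard $f$-divergence, provided that
the representing measure of $f$ has sufficiently large support. They also
determined when a positive map preserves a maximal $f$-divergence. We derive each
of these theorems from one elementary matrix identity. The difference of the two
divergences turns out to be an explicit positive quadratic form in the commutator
of the arguments, so the strict inequality holds, in every finite dimension, for
all non-polynomial operator convex functions on $[0,+\infty)$.

We also give a direct proof of their theorem on $\alpha$-$z$-R\'enyi divergences
under bistochastic maps. None of the proofs uses Petz' reversibility theorem or
the structure theory of reversible channels.
\end{abstract}

\tableofcontents

\section{Introduction}

The classical $f$-divergence has several extensions to positive operators
$\rho,\sigma$ on a finite-dimensional Hilbert space. For invertible $\sigma$, the
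\emph{standard $f$-divergence}, which is one of Petz' quasi-entropies \cite{P86},
and the \emph{maximal $f$-divergence} \cite{PR,Ma} are
\begin{equation}\label{defs}
S_f(\rho\|\sigma):=\Tr\sigma^{1/2}f(L_\rho R_{\sigma^{-1}})(\sigma^{1/2}),\qquad
\hS_f(\rho\|\sigma):=\Tr\sigma f(\sigma^{-1/2}\rho\sigma^{-1/2}).
\end{equation}
For $f(x)=x\log x$ these are the relative entropies of Umegaki and of Belavkin and
Staszewski. The inequality $S_f\le\hS_f$ is due to Hiai and Petz \cite{HP} for
this function, and to Matsumoto \cite{Ma} for operator convex $f$.

The main result of Hiai and Mosonyi \cite{HM} is a comparison of the two
divergences, and it has two parts. The first, \cite[Theorem 3.34]{HM},
characterizes the preservation of $\hS_f$ by a positive trace-preserving map,
extending a result of \cite{Ma}. Its proof combines Choi's operator Jensen
inequality, two integral representations, and a passage from the pair
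$(\rho,\sigma)$ to $(\sigma,\rho+s\sigma)$. The second, \cite[Theorem 4.3]{HM},
says that $S_f(\rho\|\sigma)<\hS_f(\rho\|\sigma)$ when $\rho\sigma\ne\sigma\rho$.
Its proof applies the reversibility theorem for standard $f$-divergences
\cite[Theorem 3.18]{HM} to Matsumoto's reverse test. It therefore needs the
support of the representing measure $\mu_f$ to have at least as many points as
the spectra of $L_\rho R_{\sigma^{-1}}$ and $\sigma^{-1/2}\rho\sigma^{-1/2}$
together. This hypothesis is removed in \cite[Proposition 4.7]{HM} for qubits
only, by a computation on the Bloch ball. More recently, Capel and Costa Rico
\cite{CC} joined $S_f$ to $\hS_f$ by a path of divergences, and proved that for
$x\log x$ and non-commuting invertible states the path is strictly increasing.
Buscemi \cite{Bu} obtained the whole path from a classical variational problem.

In this paper we prove both parts by computing the relevant differences. After
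the preliminaries in Section \ref{sec:prelim}, we write the defect in the operator
Jensen inequality as a sum of squares in Section \ref{sec:max}. This gives all the
equivalences of the first part at once (Theorem \ref{thm:max}). In Section
\ref{sec:comp} we express $\hS_f-S_f$ through the commutator of $\rho$ and
$\sigma$ (Theorem \ref{thm:gap}). The formula yields Matsumoto's inequality and
its strictness together, assuming only $\mu_f\ne0$. We have not seen this formula
elsewhere. Its proof is a few lines of matrix algebra, independent of Section
\ref{sec:max}, and involves no quantum channel and no Jensen inequality. The
reduction to the resolvents $(L_\rho+sR_\sigma)^{-1}$ with which it begins is
familiar from Lesniewski and Ruskai \cite{LR}.

The last section of \cite{HM} has a main result of its own,
\cite[Theorem 5.2]{HM}, on $\alpha$-$z$-R\'enyi divergences under bistochastic maps
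that fix one of the arguments. We prove it in Section \ref{sec:renyi}. The chain
of two inequalities used there comes from \cite{HM}; the simplification is that
the sum of squares from Section \ref{sec:max} replaces the reversibility and
structure theorems \cite[Theorems 3.18 and 3.19]{HM}. For general maps, and
parameters for which data processing holds, the equality case is studied in
\cite{HJ,LW}. The theorem considered here also covers parameters outside that
range.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

All Hilbert spaces are finite-dimensional, and $\BH_+$ is the positive cone of
$\BH$. Real powers of $\rho\in\BH_+$ are taken on its support, so that $\rho^0$ is
the support projection. We equip $\BH$ with the inner product
$\<V,W\>:=\Tr V^*W$ and its norm $\|\cdot\|_2$, and put $L_\rho V:=\rho V$,
$R_\rho V:=V\rho$. Scalars stand for multiples of the identity. A function is
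called \emph{non-linear} if it is not affine.

\subsection{Operator convex functions}

A continuous operator convex function $f$ on $[0,+\infty)$ has a unique
representation
\begin{equation}\label{rep}
f(x)=f(0)+ax+bx^2+\int_{(0,+\infty)}\Bigl(\frac{x}{1+s}-\frac{x}{x+s}\Bigr)\,d\mu_f(s),
\end{equation}
where $a\in\mathbb R$, $b\ge0$, and $\mu_f$ is a positive measure with
$\int(1+s)^{-2}\,d\mu_f(s)<+\infty$ \cite[Theorem 8.1]{HMPB}. Operator convex
functions are always taken to be continuous below. Put $r_s(x):=1/(x+s)$. Let
$\Lambda$ be a linear map on the functions on a finite subset of $[0,+\infty)$,
with $\Lambda(1)=\Lambda(x)=0$. Since $-x/(x+s)=sr_s(x)-1$, \eqref{rep} gives
\begin{equation}\label{reduce}
\Lambda(f)=b\Lambda(x^2)+\int_{(0,+\infty)}s\Lambda(r_s)\,d\mu_f(s).
\end{equation}

\subsection{Perspectives and $f$-divergences}

For $\rho,\sigma\in\BH_+$ with $\rho^0\le\sigma^0$, and a function $\ffi$ on
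$[0,+\infty)$, let
$$
P_\ffi(\rho,\sigma):=\sigma^{1/2}\ffi(\sigma^{-1/2}\rho\sigma^{-1/2})\sigma^{1/2}.
$$
We define $S_\ffi$ and $\hS_\ffi=\Tr P_\ffi$ by \eqref{defs}. Restricting all
operators to $\supp\sigma$ does not change these quantities. For continuous $\ffi$
they agree with the limits along $(\rho+\eps I,\sigma+\eps I)$ used in \cite{HM},
because $\sigma^0$ commutes with both operators and the block on $\ker\sigma$
contributes $O(\eps)$.

The \emph{operator connections} \cite{KA} are given on such pairs by
$\sigma\,\tau_h\,\rho=P_h(\rho,\sigma)$, with $h\ge0$ a continuous operator
monotone function on $[0,+\infty)$. The connection is called non-linear if $h$ is.
For every such $h$, the function $-h$ is operator convex
\cite[Theorem V.2.5]{Bh}.

\subsection{Positive maps}

For a positive trace-preserving map $\Phi:\BH\to\BK$ and $\sigma\in\BH_+$, set
\begin{align*}
\Phi_\sigma(V)&:=\Phi(\sigma)^{-1/2}\Phi(\sigma^{1/2}V\sigma^{1/2})\Phi(\sigma)^{-1/2},\\
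\Phi_\sigma^*(V)&:=\sigma^{1/2}\Phi^*\bigl(\Phi(\sigma)^{-1/2}V\Phi(\sigma)^{-1/2}\bigr)\sigma^{1/2}.
\end{align*}
One always has $\Phi_\sigma^*(\Phi(\sigma))=\sigma$. A positive map is
\emph{bistochastic} if it is unital and trace-preserving.

The \emph{multiplicative domain} $\cM_\Psi$ of a positive map $\Psi$ is the
$*$-algebra of all $W$ with $\Psi(VW)=\Psi(V)\Psi(W)$ and $\Psi(WV)=\Psi(W)\Psi(V)$
for every $V$. For statements about $2$-positive maps we use the following result
of Choi \cite{Ch}: if $\Psi$ is unital and $2$-positive, then
\begin{equation}\label{schwarz}
\Psi(W)^*\Psi(W)\le\Psi(W^*W),
\end{equation}
and $W\in\cM_\Psi$ exactly when equality holds for both $W$ and $W^*$.

\section{Preservation of the maximal $f$-divergences}\label{sec:max}

Let $\Psi$ be a unital positive map and $X$ a self-adjoint operator. Take the
spectral decompositions $X=\sum_\lambda\lambda E_\lambda$ and
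$Y:=\Psi(X)=\sum_\nu\nu F_\nu$, and put $M_\lambda:=\Psi(E_\lambda)\ge0$. Then
$\sum_\lambda M_\lambda=I$ and $\sum_\lambda\lambda M_\lambda=Y$. The \emph{Jensen
defect} of a function $\ffi$ is
\begin{equation}\label{J}
J(\ffi):=\Psi(\ffi(X))-\ffi(Y)
=\sum_{\lambda,\nu}\bigl(\ffi(\lambda)-\ffi(\nu)\bigr)M_\lambda F_\nu.
\end{equation}
It is linear in $\ffi$, and $J(1)=J(x)=0$.

\begin{lemma}\label{lem:J}
Let $W_\lambda:=(\lambda-Y)M_\lambda(\lambda-Y)\ge0$. Then
$J(x^2)=\sum_\lambda W_\lambda$. If $X\ge0$, then also
\begin{equation}\label{squares}
(Y+s)J(r_s)(Y+s)=\sum_\lambda\frac{W_\lambda}{\lambda+s},\qquad s>0.
\end{equation}
In this case $J(f)\ge0$ for every operator convex $f$ on $[0,+\infty)$, and if
$J(f)=0$ for one non-linear such $f$, then $J(\ffi)=0$ for all functions $\ffi$.
\end{lemma}

\begin{proof}
Expanding gives $\sum_\lambda W_\lambda=\Psi(X^2)-2Y^2+Y^2=J(x^2)$. Writing
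$\lambda-Y=(\lambda+s)-(Y+s)$ and expanding again, we get
$$
\sum_\lambda\frac{W_\lambda}{\lambda+s}
=(Y+s)-2(Y+s)+(Y+s)\Psi(r_s(X))(Y+s),
$$
which is \eqref{squares}. Hence $J(f)\ge0$ by \eqref{reduce}. If $f$ is non-linear,
then $b>0$ or $\mu_f\ne0$, so $J(f)=0$ forces $J(x^2)=0$ or $J(r_s)=0$ for some
$s$. Either way every $W_\lambda$ vanishes. Thus $M_\lambda(\lambda-Y)=0$, that is,
$M_\lambda F_\nu=0$ for $\lambda\ne\nu$, and \eqref{J} gives $J(\ffi)=0$.
\end{proof}

The next statement is \cite[Theorem 3.34]{HM}.

\begin{thm}\label{thm:max}
Let $\Phi:\BH\to\BK$ be positive and trace-preserving, let $\rho,\sigma\in\BH_+$
satisfy $\rho^0\le\sigma^0$, and put $X:=\sigma^{-1/2}\rho\sigma^{-1/2}$. The
conditions below are equivalent:
\begin{itemize}
\item[(a)] $\hS_f(\Phi(\rho)\|\Phi(\sigma))=\hS_f(\rho\|\sigma)$ for one non-linear
operator convex $f$ on $[0,+\infty)$.
\item[(b)] The equality in (a) holds for every operator convex $f$ on $[0,+\infty)$.
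\item[(c)] $\Tr\Phi(\rho)^2\Phi(\sigma)^{-1}=\Tr\rho^2\sigma^{-1}$.
\item[(d)] $P_\ffi(\Phi(\rho),\Phi(\sigma))=\Phi(P_\ffi(\rho,\sigma))$ for every
function $\ffi$ on $[0,+\infty)$.
\item[(e)] $\Phi(\sigma)\,\tau\,\Phi(\rho)=\Phi(\sigma\,\tau\,\rho)$ for every
operator connection $\tau$.
\item[(f)] The equality in (e) holds for one non-linear operator connection.
\item[(g)] $\Phi(\rho\sigma^{-1}\rho)=\Phi(\rho)\Phi(\sigma)^{-1}\Phi(\rho)$.
\item[(h)] $\Phi_\sigma(X^2)=\Phi_\sigma(X)^2$.
\end{itemize}
For $2$-positive $\Phi$, one may add to the list
\begin{itemize}
\item[(i)] $X\in\cM_{\Phi_\sigma}$.
\end{itemize}
\end{thm}

\begin{proof}
By positivity, every $\Phi(\sigma^{1/2}V\sigma^{1/2})$ is supported in
$\supp\Phi(\sigma)$. Viewed as a map into the operators on this subspace,
$\Psi:=\Phi_\sigma$ is unital and positive, and
$\Psi(X)=\Phi(\sigma)^{-1/2}\Phi(\rho)\Phi(\sigma)^{-1/2}$. Therefore
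$$
\Phi(P_\ffi(\rho,\sigma))-P_\ffi(\Phi(\rho),\Phi(\sigma))
=\Phi(\sigma)^{1/2}J(\ffi)\Phi(\sigma)^{1/2}.
$$
The left-hand side vanishes exactly when $J(\ffi)=0$. Its trace is
$\hS_\ffi(\rho\|\sigma)-\hS_\ffi(\Phi(\rho)\|\Phi(\sigma))$. For operator convex
$\ffi$ we have $J(\ffi)\ge0$, so the trace too vanishes exactly when $J(\ffi)=0$.

Consequently (c), (g) and (h) each say that $J(x^2)=0$. Conditions (a) and (f) say
that $J$ vanishes on some non-linear operator convex function, namely $f$ or $-h$.
Conditions (b), (d) and (e) say that $J$ vanishes on a class of functions
containing $\sqrt x$ or $-\sqrt x$. By Lemma \ref{lem:J}, each of these is
equivalent to the vanishing of $J$ on all functions. Finally, if $\Phi$ is
$2$-positive then so is $\Psi$, and (h)\,$\Leftrightarrow$\,(i) is the equality
case of \eqref{schwarz} for $X=X^*$.
\end{proof}

\begin{remark}
The inequality $J(f)\ge0$ is Choi's \cite{Ch}. Its equality case is known from Choi
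\cite{Ch} and Petz \cite{PJ}; see Brown \cite{Br} for strictly convex functions.
Completing the square in a resolvent, as in \eqref{squares}, is the device behind
the stability estimates in \cite{CV,BC}. The point of \eqref{squares} here is that
the same operators $W_\lambda$ occur for every $s$ and for $x^2$.
\end{remark}

\section{Comparison of the standard and the maximal $f$-divergences}\label{sec:comp}

\subsection{A formula for $\hS_f-S_f$}

The following theorem contains \cite[Theorem 4.3 and Proposition 4.7]{HM}, since
the hypotheses of both imply $\mu_f\ne0$.

\begin{thm}\label{thm:gap}
Let $\rho,\sigma\in\BH_+$ satisfy $\rho^0\le\sigma^0$, with spectral decompositions
$\rho=\sum_uuE_u$ and $\sigma=\sum_vvF_v$. For $s>0$ put
$$
Z_s:=(\rho+s\sigma)^{-1}(\sigma\rho-\rho\sigma)(\rho+s\sigma)^{-1}.
$$
Then every operator convex $f$ on $[0,+\infty)$ satisfies
\begin{equation}\label{gap}
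\hS_f(\rho\|\sigma)-S_f(\rho\|\sigma)
=\int_{(0,+\infty)}\sum_{u,v>0}\frac{s^2uv}{u+sv}\,\|E_uZ_sF_v\|_2^2\,d\mu_f(s).
\end{equation}
If $\rho\sigma\ne\sigma\rho$ and $\mu_f\ne0$ (the latter holds whenever $f$ is not
a polynomial), then
$$
S_f(\rho\|\sigma)<\hS_f(\rho\|\sigma).
$$
\end{thm}

\begin{proof}
Restricting to $\supp\sigma$, we may assume $\sigma>0$. On the functions $1$, $x$
and $x^2$ both divergences take the values $\Tr\sigma$, $\Tr\rho$ and
$\Tr\rho^2\sigma^{-1}$. By \eqref{reduce}, it remains to compute the difference for
$r_s$. Fix $s>0$ and set
$$
T:=\rho+s\sigma,\qquad G:=L_\rho+sR_\sigma,\qquad Y:=T^{-1}\sigma,\qquad Z:=Z_s.
$$
Then $G$ is positive definite on $\BH$, $Y-Y^*=T^{-1}(\sigma T-T\sigma)T^{-1}=Z$,
and \eqref{defs} reads
$$
S_{r_s}(\rho\|\sigma)=\<\sigma,G^{-1}\sigma\>,\qquad
\hS_{r_s}(\rho\|\sigma)=\Tr\sigma Y.
$$
The operators $\sigma Y=\sigma T^{-1}\sigma$ and $\rho Y=\sigma-s\sigma Y$ are
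self-adjoint. Hence $\sigma=\rho Y+sY^*\sigma$, which we write in two ways:
$$
\sigma=GY^*+\rho Z=GY-sZ\sigma.
$$
Insert the first expression on the left of $\<\sigma,G^{-1}\sigma\>$, and then the
second on the right:
$$
\<\sigma,G^{-1}\sigma\>
=\<Y^*,\sigma\>+\<\rho Z,G^{-1}\sigma\>
=\Tr\sigma Y+\<\rho Z,Y\>-s\<\rho Z,G^{-1}(Z\sigma)\>.
$$
The middle term is $\Tr Y^*\rho Y-\Tr Y\rho Y$, which is zero because
$Y^*\rho=\rho Y$. Thus
\begin{equation}\label{gaps}
\hS_{r_s}(\rho\|\sigma)-S_{r_s}(\rho\|\sigma)
=s\<Z,L_\rho G^{-1}R_\sigma Z\>
=\sum_{u,v>0}\frac{suv}{u+sv}\,\|E_uZF_v\|_2^2,
\end{equation}
and \eqref{gap} follows from \eqref{reduce}.

Suppose that \eqref{gaps} vanishes for some $s$. Then $\rho Z=0$, and also
$Z\rho=0$, as $Z^*=-Z$. With $K:=\sigma\rho-\rho\sigma=-K^*$ we get
$$
\|T^{-1/2}KT^{-1/2}\|_2^2=-\Tr KZ=\Tr\sigma Z\rho-\Tr\sigma\rho Z=0.
$$
So for non-commuting $\rho,\sigma$ the integrand in \eqref{gap} is strictly
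positive at every $s>0$.
\end{proof}

\begin{remark}
By \eqref{gap}, the condition $\mu_f\ne0$ is also necessary for strict inequality.
The operator $sL_\rho G^{-1}R_\sigma$ in \eqref{gaps} is the parallel sum, in the
sense of Anderson and Duffin \cite{AD}, of $L_\rho$ and $sR_\sigma$.
\end{remark}

\begin{example}
For $f(x)=x\log x$ the measure $\mu_f$ is Lebesgue measure. Hence \eqref{gap}, with
$ds$ in place of $d\mu_f(s)$, is the exact excess of the Belavkin-Staszewski
relative entropy over the Umegaki relative entropy.
\end{example}

\subsection{Consequence for reversibility}

Let $\sigma>0$, assume $\rho\sigma\ne\sigma\rho$, and take the spectral
decomposition $\sigma^{-1/2}\rho\sigma^{-1/2}=\sum_\lambda\lambda E_\lambda$. Let
$\mathbf a,\mathbf b$ be the diagonal matrices with entries
$b_\lambda:=\Tr\sigma E_\lambda$ and $a_\lambda:=\lambda b_\lambda$. Matsumoto's
reverse test \cite{Ma} is the channel
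$\Gamma(V):=\sum_\lambda V_{\lambda\lambda}\,\sigma^{1/2}E_\lambda\sigma^{1/2}/b_\lambda$.
It sends $\mathbf a$ to $\rho$ and $\mathbf b$ to $\sigma$, and
$$
S_f(\mathbf a\|\mathbf b)=\hS_f(\mathbf a\|\mathbf b)
=\sum_\lambda b_\lambda f(\lambda)=\hS_f(\rho\|\sigma).
$$
Thus $\Gamma$ preserves every maximal $f$-divergence of this pair, while by Theorem
\ref{thm:gap} it strictly decreases every standard $f$-divergence with
$\mu_f\ne0$. This is the separation of the two preservation conditions in
\cite[Section 4.2]{HM}, now without a lower bound on the size of $\supp\mu_f$.

\section{R\'enyi divergences under bistochastic maps}\label{sec:renyi}

For $\alpha,z>0$ with $\alpha\ne1$, let
$D_{\alpha,z}:=\frac1{\alpha-1}\log Q_{\alpha,z}$, where
$$
Q_{\alpha,z}(\rho\|\sigma)
:=\Tr\bigl(\sigma^{\frac{1-\alpha}{2z}}\rho^{\frac\alpha z}\sigma^{\frac{1-\alpha}{2z}}\bigr)^z
$$
if $\alpha<1$ or $\rho^0\le\sigma^0$, and $Q_{\alpha,z}(\rho\|\sigma):=+\infty$
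otherwise. To treat the two arguments together, let $(A,B,p,q)$ be either of
\begin{equation}\label{choice}
\Bigl(\sigma,\rho,\frac\alpha z,\frac{1-\alpha}z\Bigr),\qquad
\Bigl(\rho,\sigma,\frac{1-\alpha}z,\frac\alpha z\Bigr).
\end{equation}
For both choices, $Q_{\alpha,z}(\rho\|\sigma)=\Tr(A^{q/2}B^pA^{q/2})^z$ whenever it
is finite, and $(p,z)\ne(1,1)$.

\begin{thm}\label{thm:renyi}
Let $\rho,\sigma\in\BH_+$, and let $\Phi:\BH\to\BH$ be bistochastic with
$\Phi(A)=A$. Assume that
$$
\text{(I)}\ \ z\le1,\ p\in(0,1],\qquad\text{or}\qquad
\text{(II)}\ \ z\ge1,\ p\in[-1,0)\cup[1,2].
$$
Then
\begin{equation}\label{mono}
D_{\alpha,z}(\Phi(\rho)\|\Phi(\sigma))\le D_{\alpha,z}(\rho\|\sigma).
\end{equation}
\begin{itemize}
\item[(1)] Let $p>0$ and $B^0\le A^0$. Equality in \eqref{mono} is equivalent to
$\Phi^*(\Phi(B))=B$, and to $\Phi_A^*(\Phi(B))=B$. For $2$-positive $\Phi$, it is
also equivalent to the existence of a unitary $U$ with $\Phi(A)=UAU^*$ and
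$\Phi(B)=UBU^*$.
\item[(2)] Let $0<|p|<1$ and $A^0\le B^0$, and let $\Phi$ be $2$-positive. Equality
in \eqref{mono} is equivalent to $\Phi_B^*(\Phi(A))=A$.
\end{itemize}
\end{thm}

\begin{remark}
This contains all of \cite[Theorem 5.2]{HM}. The two choices in \eqref{choice} give
its cases (i) and (ii) under (I), and its cases (iii) and (iv) under (II). Part (1)
gives its assertions (1), (3), (5), including the addendum on maps that are not
$2$-positive. Part (2) gives its assertions (2), (4), (6), with $\sigma>0$ in the
last weakened to $\rho^0\le\sigma^0$. The remaining equations listed there,
$\Phi^*(\Phi(A))=A$, $\Phi_A^*(\Phi(A))=A$ and $\Phi_B^*(\Phi(B))=B$, hold
automatically.
\end{remark}

We need two lemmas. In both, $\Phi$ is bistochastic, $A\ge0$ is fixed by $\Phi$,
and $\cN:=\{V:\Phi^*(\Phi(V))=V\}$. We write $J_X$ for the defect \eqref{J} with
$\Psi=\Phi$. The first lemma collects standard facts; for the Jordan-algebraic
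argument in (3), see \cite{St}.

\begin{lemma}\label{lem:bi}
\begin{itemize}
\item[(1)] If $X=X^*$ and $g$ is strictly convex on an interval containing the
spectrum of $X$, then $\Tr g(\Phi(X))\le\Tr g(X)$. Equality is equivalent to
$J_X\equiv0$, and to $X\in\cN$. In particular, $X\in\cN$ implies $\ffi(X)\in\cN$ for
every real function $\ffi$.
\item[(2)] $V\in\cN$ if and only if $\|\Phi(V)\|_2=\|V\|_2$. If $\Phi$ is
$2$-positive, then $\cN=\cM_\Phi$.
\item[(3)] For real $t$, $\Phi$ fixes $A^t$, and both $\Phi$ and $\Phi^*$ commute
with $V\mapsto A^tVA^t$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $\nu$, the numbers $\Tr M_\lambda F_\nu/\Tr F_\nu$ form a probability
distribution in $\lambda$ with mean $\nu$. By \eqref{J} and the scalar Jensen
inequality, $\Tr g(X)-\Tr g(\Phi(X))=\Tr J_X(g)\ge0$. Equality forces
$M_\lambda F_\nu=0$ for $\lambda\ne\nu$, so it is equivalent to $J_X\equiv0$. Taking
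$g(x)=x^2$ and splitting $V$ into real and imaginary parts, we see that $\Phi$ is a
contraction for $\|\cdot\|_2$. Hence $\|\Phi(V)\|_2=\|V\|_2$ if and only if
$V\in\cN$. This proves (1) and the first half of (2). The second half follows by
taking the trace in \eqref{schwarz} for $V$ and $V^*$.

By (2) we have $A\in\cN$, so $\Phi$ fixes every function of $A$ by (1). Let
$H:=A^t$, $V=V^*$, and $\eps\in\mathbb R$. Lemma \ref{lem:J} gives
$$
0\le J_{H+\eps V}(x^2)=\eps\bigl(\Phi(HV+VH)-H\Phi(V)-\Phi(V)H\bigr)+O(\eps^2).
$$
Thus $\Phi$ commutes with $L_H+R_H$, and likewise with $L_{H^2}+R_{H^2}$. It
therefore commutes with $2L_HR_H=(L_H+R_H)^2-(L_{H^2}+R_{H^2})$. This operator is
self-adjoint, so $\Phi^*$ commutes with it too.
\end{proof}

\begin{lemma}\label{lem:local}
Let $B\ge0$ and $p\in[-1,0)\cup(0,2]$, and assume $A^0\le B^0$ if $p<0$. Then
$A^0J_B(x^p)A^0$ is $\le0$ for $0<p\le1$, and $\ge0$ for $p<0$ or $p\ge1$. If
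$0<|p|<1$, it vanishes if and only if
\begin{equation}\label{local}
\Phi(\ffi(B))A^0=\ffi(\Phi(B))A^0\qquad\text{for all functions }\ffi.
\end{equation}
\end{lemma}

\begin{proof}
For $p$ in $(-1,0)$, $(0,1)$ or $(1,2)$, and $k=0,1,2$ respectively, we have
$x^p=\frac{|\sin\pi p|}{\pi}\int_0^\infty s^{p-k}x^kr_s(x)\,ds$, where $x>0$ is
required if $p<0$. Since $x^kr_s(x)-(-s)^kr_s(x)$ is affine in $x$,
$$
A^0J_B(x^p)A^0=(-1)^k\frac{|\sin\pi p|}{\pi}\int_0^\infty s^pA^0J_B(r_s)A^0\,ds.
$$
For $p<0$ the eigenvalue $0$ does not contribute here, because
$\Phi(I-B^0)\le I-A^0$ and $A^0=\Phi(A)^0\le\Phi(B)^0$. The signs now follow from
\eqref{squares}, and by continuity in $p$ for $p=-1,1,2$.

If the integral vanishes, then so does its continuous non-negative integrand. By
\eqref{squares}, with $Y=\Phi(B)$, this gives for all $\lambda$ and all $s>0$
$$
0=M_\lambda(\lambda-Y)(Y+s)^{-1}A^0
=\sum_\nu\frac{\lambda-\nu}{\nu+s}\,M_\lambda F_\nu A^0.
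$$
The functions $s\mapsto1/(\nu+s)$ are linearly independent, so
$M_\lambda F_\nu A^0=0$ for $\lambda\ne\nu$. Now \eqref{J} gives \eqref{local}. The
converse is clear.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:renyi}.}\enspace
Note that $\alpha<1$ under (I) and $\alpha>1$ under (II). Under (II) we may assume
$\rho^0\le\sigma^0$, since otherwise \eqref{mono} is trivial; then also
$\Phi(\rho)^0\le\Phi(\sigma)^0$. Put $C:=A^{q/2}B^pA^{q/2}$ and
$C':=A^{q/2}\Phi(B)^pA^{q/2}$. By Lemma \ref{lem:bi}\,(3),
$\Phi(C)-C'=A^{q/2}J_B(x^p)A^{q/2}$. Under (I), Lemmas \ref{lem:bi}\,(1) and
\ref{lem:local} give
$$
Q_{\alpha,z}(\rho\|\sigma)=\Tr C^z\le\Tr\Phi(C)^z\le\Tr(C')^z
=Q_{\alpha,z}(\Phi(\rho)\|\Phi(\sigma)),
$$
and under (II) both inequalities are reversed. This proves \eqref{mono}. As
$\Tr(\cdot)^z$ is strictly increasing on $\BH_+$, equality holds exactly when
\begin{equation}\label{crit}
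A^0J_B(x^p)A^0=0,\qquad\text{and}\qquad z=1\ \text{ or }\ C\in\cN.
\end{equation}

(1)\enspace Here $B^p$, $\Phi(B^p)$ and $\Phi(B)$ are supported in $\supp A$, so the
first condition in \eqref{crit} says $J_B(x^p)=0$. Assume \eqref{crit}. If $p\ne1$,
taking the trace gives $B\in\cN$ by Lemma \ref{lem:bi}\,(1). If $p=1$, then
$z\ne1$, and $B=A^{-q/2}CA^{-q/2}\in\cN$ by Lemma \ref{lem:bi}\,(3). Conversely,
$B\in\cN$ gives $J_B\equiv0$ and $B^p\in\cN$, hence $C\in\cN$ and \eqref{crit}.
Lemma \ref{lem:bi}\,(3) also shows that $\Phi_A^*(\Phi(B))=\Phi^*(\Phi(B))$.

If $\Phi$ is $2$-positive, then $\Phi|_{\cN}$ is a unital $*$-representation of the
algebra $\cN=\cM_\Phi$ with the same character as the inclusion $\cN\subseteq\BH$.
The two are therefore unitarily equivalent, which provides $U$ when $B\in\cN$.
Conversely, $\Phi(B)=UBU^*$ implies $B\in\cN$ by Lemma \ref{lem:bi}\,(2).

(2)\enspace We show that both conditions are equivalent to \eqref{local}. Assume
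\eqref{local}, and let $W:=B^tA^u$ with $t,u$ real. Since $A^u\in\cN=\cM_\Phi$, we
have $\Phi(W)=\Phi(B^t)A^u=\Phi(B)^tA^u$, and
$$
\|\Phi(W)\|_2^2=\Tr\Phi(B)^{2t}A^{2u}=\Tr\Phi(B^{2t}A^{2u})=\|W\|_2^2.
$$
Hence $W$ lies in the $*$-algebra $\cN$. For $W=B^{p/2}A^{q/2}$ this gives
$C=W^*W\in\cN$, so \eqref{crit} holds. For $W=B^{-1/2}A^{1/2}$ it gives
$$
\Phi_B^*(\Phi(A))=B^{1/2}\Phi^*(\Phi(WW^*))B^{1/2}=B^{1/2}WW^*B^{1/2}=A.
$$
Conversely, \eqref{crit} implies \eqref{local} by Lemma \ref{lem:local}. Finally,
assume $\Phi_B^*(\Phi(A))=A$. Pairing this with $B^{-1/2}AB^{-1/2}$, as in the link
between recovery and $D_{2,2}$ in \cite{Je}, we get
$$
\Tr\bigl(A^{1/2}\Phi(B)^{-1/2}A^{1/2}\bigr)^2=\Tr\bigl(A^{1/2}B^{-1/2}A^{1/2}\bigr)^2.
$$
This is equality in \eqref{mono} for $D_{2,2}(A\|B)$, which falls under (II) with
$p=-1/2$. So \eqref{crit} holds for that value of $p$, and Lemma \ref{lem:local}
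gives \eqref{local}.\qed

\section{Closing remarks}

\begin{remark}
Apart from linear algebra, the proof of Theorem \ref{thm:gap} uses only the
representation \eqref{rep}, which is needed to define $\mu_f$ in the first place.
It is essential that $f$ be finite at $0$: the operator convex function $1/x$ on
$(0,+\infty)$ is not a polynomial, yet both divergences equal
$\Tr\sigma^2\rho^{-1}$ for all $\rho,\sigma>0$.
\end{remark}

\begin{remark}
We have neither used nor reproved the reversibility criteria for standard
$f$-divergences, which \cite[Theorem 3.18]{HM} largely collects from earlier work,
or the results on measured $f$-divergences in \cite[Section 4.3]{HM}.
\end{remark}

\end{document}
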